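\documentclass[11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{bm,amsmath,amssymb}
\usepackage{indentfirst}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\sT{\mathsf{T}}
\def\sL{\mathsf{L}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\tot{\Phi_{\rm tot}}
\newcommand\ct[1]{\textsuperscript{\cite{#1}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Hawking radiation from black holes with global monopoles
via gravitational anomaly and an index theorem}

\vspace{4mm}
\vspace{4mm}

\parbox[c]{150mm}{\parindent 20pt\small
The Hawking flux that a black hole with a global monopole of charge $N$ sends to infinity
in gravitons and Goldstone bosons is obtained, with their mixing and their backscattering
kept exactly. The quadratic action of the Einstein--$O(3)$ sigma model reduces to independent
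$(1+1)$--dimensional fields in the whole exterior region. The gravitational anomaly assigns
the flux $\Phi=\kappa^2/48\pi$ to each of them at the horizon, and an index theorem shows
that exactly $4N-4$ of them propagate as Schwarzschild $s$--waves, whose flux at infinity is
$\Phi_*\approx0.162\,\Phi$. For every deficit angle and every holomorphic monopole
configuration, the total flux lies between $(4N-4)\Phi_*$ and $(4N-4)\Phi_*+11\Phi$. For a
single monopole it does not return to the Schwarzschild value as the deficit angle goes to
zero, but stays more than $2.6$ times larger.

\vspace{3mm}
\noindent{\bf Keywords:} anomaly, Hawking radiation, global monopole, greybody factor,
index theorem

\noindent{\bf PACC:} 04.\,70.\,Dy, 04.\,62.\,+v, 11.\,30.\,-j}
\end{center}

\vspace{3mm}

Robinson and Wilczek\ct{RW} (RW) showed that the Hawking flux is fixed by general covariance.
Close to a horizon each partial wave of a quantum field behaves as a massless field in $1+1$
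dimensions, and the gravitational anomaly of its outgoing part forces it to carry the flux
$\Phi=\kappa^2/48\pi$, where $\kappa$ is the surface gravity. The argument has since been
extended to gauge anomalies and put in covariant form,\ct{IUW} and higher-spin currents
yield the entire Planck spectrum.\ct{IMU} Peng and Wu\ct{PW} applied it to a test scalar
field around the Schwarzschild black hole with a global monopole.\ct{BV} There the monopole
enters only through the temperature, which it changes by a relative amount of order
$10^{-6}$ at the GUT scale.

Two things are left open by this calculation. The first is the flux at infinity: there are
infinitely many partial waves, and the potential which makes their sum finite has been
dropped. The second is the radiation of the system's own massless fields, the graviton and
the two Goldstone bosons, which mix in the monopole background. That the emitted Goldstone
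quanta bear an imprint of the topological charge was remarked in Ref.~\cite{DNY}. The coupled
perturbations were studied numerically for the spherical and polar dipole modes in
Ref.~\cite{WT}, axial perturbations of this and related black holes in Refs.~\cite{axial},
and master fields are known for a planar analogue.\ct{DG} It is also known that topological
defects can enhance the emission of test fields. This happens for a Dirac monopole,\ct{GF}
for strings attached to the horizon\ct{FF} and for the holonomy of a cosmic string.\ct{Muniz}
Closest to our result are the enhancement in proportion to the number of strings found in
Ref.~\cite{FF}, and Maldacena's observation\ct{Mal} that the lowest Landau level of charged
fermions enhances the emission of a magnetic black hole in proportion to its charge.

In this paper we settle both points, for a monopole of any charge and any admissible
gravitational strength. We carry out the dimension reduction of the coupled system without a
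near--horizon approximation and without spherical symmetry. We then count the channels that
have no centrifugal barrier and bound the contribution of all the others. As usual, the
Hawking flux means the flux of the linearized fields in the Unruh state. We set
$G=\hbar=c=1$.

Outside its core a global monopole is described by a unit vector field $\bm n$, with the action
\be\label{action}
I=\frac1{16\pi}\int d^4x\sqrt{-g_4}\,
\big(\mathcal R_4-\eta^2\,\p_\mu\bm n\cdot\p^\mu\bm n\big)\,,
\ee
where $\eta/\sqrt{8\pi}>0$ is the symmetry breaking scale. The field equations say that
$\bm n$ is a harmonic map and that $\mathcal R_{\mu\nu}=\eta^2\p_\mu\bm n\cdot\p_\nu\bm n$.
The black holes that we consider are
\be\label{metric}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2\gamma_{AB}(y)\,dy^Ady^B\,,\qquad
f=1-\frac{r_H}{r}\,,\qquad \bm n=\bm n(y)\,.
\ee
Here $\gamma$ is a smooth metric on a two-sphere $\Sigma$, with Gauss curvature $K$,
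derivative $D_A$ and Laplacian $\Delta$. The map $\bm n:\Sigma\to S^2$ is holomorphic, that
is rational, of degree $N\ge1$. Such a map is harmonic and conformal, so the field equations
reduce to the last of the relations
\be\label{K}
\p_A\bm n\cdot\p_B\bm n=\rho\,\gamma_{AB}\,,\qquad
\int_\Sigma\rho=4\pi N\,,\qquad K=1+\eta^2\rho\,.
\ee
These are the bumpy black holes of Refs.~\cite{bumpy}; see also Ref.~\cite{GOR}. The
hedgehog has $N=1$, $\gamma=(1-\eta^2)d\Omega_2^2$ and $\rho=(1-\eta^2)^{-1}$, and is the
space--time of Ref.~\cite{PW}.

By the Gauss--Bonnet theorem, $\Sigma$ has area $4\pi(1-N\eta^2)$, so we need $N\eta^2<1$.
Under this condition a solution exists for every rational map, by a standard variational
argument. Write $\gamma=e^{2u+2v}d\Omega_2^2$, let a subscript $0$ refer to the unit sphere,
and choose $u$ with $\Delta_0u=\eta^2(N-\rho_0)$. The equation for $K$ becomes
$-\Delta_0v+1-N\eta^2=e^{2u+2v}$. Up to an additive constant in $v$, it is solved by
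minimizing $\int|\nabla v|^2-4\pi(1-N\eta^2)\ln\int e^{2u+2v}$ over functions of mean zero.
This functional is coercive by Moser's inequality\ct{Moser}
$\ln\int e^{2v}\le\frac1{4\pi}\int|\nabla v|^2+{\rm const}$.

The temperature, the entropy and the Komar mass of the metric \eqref{metric} are
\be
T=\frac{\kappa}{2\pi}=\frac1{4\pi r_H}\,,\qquad S=\pi(1-N\eta^2)r_H^2\,,\qquad
M=\tfrac12(1-N\eta^2)r_H\,.
\ee
They satisfy $dM=TdS$ and $M=2TS$, and they approach the Schwarzschild values when $N\eta^2$
is small. We shall see that the flux does not.

To state the results, let a prime denote $d/dr_*=f\,d/dr$, and let
$\Gamma_s(\lambda,\omega)$ be the transmission probability of the equation
\be\label{V}
\Psi''+(\omega^2-V_s)\Psi=0\,,\qquad
V_s(\lambda)=f\Big[\frac{\lambda}{r^2}+\frac{(1-s^2)r_H}{r^3}\Big]\,,\qquad s=0,\,2\,.
\ee
For $\lambda=l(l+1)$ this is the Schwarzschild greybody factor of spin $s$. Put
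\be\label{Phis}
\Phi_s(\lambda)=\int_0^\infty\frac{d\omega}{2\pi}\,
\frac{\omega\,\Gamma_s(\lambda,\omega)}{e^{\omega/T}-1}\,,\qquad \Phi_*=\Phi_0(0)\,.
\ee
Then $0<\Phi_s(\lambda)\le\Phi=\pi T^2/12$, and $\Phi_*$ is the flux of a scalar $s$--wave.
Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$. Regard the
tangent bundle $\sT$ of $\Sigma$ and the pull-back $\sL=\bm n^*TS^2$ as complex line bundles
with their Levi-Civita connections. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues, counted
with complex multiplicity, of
\be\label{M}
\cM=-D^AD_A+1+(1+3\eta^2)\rho\qquad\hbox{on }\ \sT\otimes\sL\,.
\ee
We will show that, for every $N\ge1$, every $\eta$ with $0<N\eta^2<1$ and every rational
map, the total flux of gravitons and Goldstone bosons at infinity is
\be\label{main}
\tot=(4N-4)\,\Phi_*+2\sum_{j\ge1}\Phi_2(\lambda_j)+2\sum_{j\ge1}\Phi_0(\mu_j)\,,
\ee
and that
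\be\label{bounds}
(4N-4)\,\Phi_*<\tot<(4N-4)\,\Phi_*+11\,\Phi\,.
\ee
We will also show that for $N\eta^2<1/3$
\be\label{weak}
\tot>(4N+2)\,\Phi_*-\epsilon(N\eta^2)\,\Phi\,,
\ee
where $\epsilon(\delta)$ is a universal function that tends to zero with $\delta$.

We start with two operators on $\Sigma$. In an oriented orthonormal frame write
$D_\pm=D_1\pm iD_2$. If $\mathsf E$ is a line bundle of curvature $B$, normalized by
$\int B=2\pi\deg\mathsf E$, then $D_+$ maps sections of $\mathsf E$ to sections of
$\sT\otimes\mathsf E$, and its adjoint is $-D_-$. On sections of $\mathsf E$ one has
\be\label{weitz}
-D_-D_+=-D^AD_A-B\,,\qquad -D_+D_-=-D^AD_A+B\,,\qquad
{\rm ind}\,D_+=\deg\mathsf E+1\,,
\ee
the last equality being the Riemann--Roch theorem. The bundle $\sT$ has $B=K$ and degree $2$,
while $\sL$ has $B=\rho$ and degree $2N$. Multiplication by $i$ in $\sL$ is the cross product
with $\bm n$. Holomorphy means that $\p_1\bm n=\nu$ and $\p_2\bm n=i\nu$, where $\nu$ is a
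section of $\sT^{-1}\otimes\sL$ with $D_+\nu=0$ and $|\nu|^2=\rho$. Its zeros are isolated.

Consider pairs $U=(h,\psi)$, where $h=H_{11}+iH_{12}$ represents a traceless perturbation
$H_{AB}$ of $\gamma_{AB}$ and $\psi=\delta\bm n$ is a section of $\sL$. We give them the norm
\be\label{norm}
\|U\|^2=\int_\Sigma\Big(\tfrac14H_{AB}H^{AB}+\eta^2|\psi|^2\Big)
=\int_\Sigma\Big(\tfrac12|h|^2+\eta^2|\psi|^2\Big)\,.
\ee
A vector field $\xi=\xi_1+i\xi_2$ on $\Sigma$ generates a pair $P\xi$, and the linearization
of the Cauchy--Riemann expression $\p_1\bm n+i\p_2\bm n$ is $QU$, where
\be
P\xi=(D_+\xi,\ \nu\xi)\,,\qquad QU=D_+\psi-\nu h\,.
\ee
Since $D_+\nu=0$, we have $QP=0$. This is the usual deformation complex of a holomorphic map.
We use the squared norms $\int|\xi|^2$ for vector fields and $\eta^2\int|\zeta|^2$ for
sections $\zeta$ of $\sT\otimes\sL$, in which $Q$ takes its values. The adjoints are then
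\be
(P^\dagger U)_A=-\tfrac12D^BH_{AB}+\eta^2\,\psi\cdot\p_A\bm n\,,\qquad
Q^\dagger\zeta=(-2\eta^2\bar\nu\zeta,\ -D_-\zeta)\,,
\ee
or, in complex form, $P^\dagger U=-\frac12D_-h+\eta^2\bar\nu\psi$. From Eq.~\eqref{weitz} and
the field equation \eqref{K} we find
\begin{align}
P^\dagger P&=\tfrac12(-D^AD_A-K)+\eta^2\rho=\tfrac12(\Delta_H-2)\,,\label{PP}\\
QQ^\dagger&=-D^AD_A+K+\rho+2\eta^2\rho=\cM\,,\label{QQ}
\end{align}
where $\Delta_H=-D^AD_A+K$ is the Hodge Laplacian on one-forms. The shape of the monopole has
cancelled from the potential term of Eq.~\eqref{PP}.

Both operators are strictly positive. Indeed, $P\xi=0$ requires $\nu\xi=0$, so $P$ is
injective. Applying Eq.~\eqref{PP} to the gradient of an eigenfunction of $\Delta$, and
rewriting Eq.~\eqref{QQ} as $\cM=-D_-D_++2(K+\rho)+2\eta^2\rho$, we obtain
\be\label{gap}
\lambda_1>2\,,\qquad \mu_1\ge2\,.
\ee
Now the operator $U\mapsto(P^\dagger U,QU)$ differs from
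$(h,\psi)\mapsto(-\frac12D_-h,D_+\psi)$ by terms without derivatives. It is therefore
elliptic, with index $-3+(2N+1)$. Its adjoint $(\xi,\zeta)\mapsto P\xi+Q^\dagger\zeta$ is
injective, because the two terms are orthogonal and each is injective. Hence
\be\label{index}
\ker P^\dagger=\mathcal H\oplus{\rm im}\,Q^\dagger\,,\qquad
\mathcal H=\ker P^\dagger\cap\ker Q\,,\qquad \dim_{\mathbb C}\mathcal H=2N-2\,.
\ee
The spectrum of $Q^\dagger Q$ on $\ker P^\dagger$ thus consists of $2N-2$ zeros and the
numbers $\mu_j$. The number $2N-2$ is the familiar dimension of the space of rational maps
modulo M\"obius transformations of $\Sigma$.

We can now perform the dimension reduction. With $x^a=(t,r)$, any metric close to
\eqref{metric} can be written as
\be
ds^2=g_{ab}\,dx^adx^b+R^2\sigma_{AB}\,(dy^A+A^A_adx^a)(dy^B+A^B_bdx^b)\,,\qquad
\det\sigma=\det\gamma\,,
\ee
where all fields depend on both $x$ and $y$. To first order $\sigma=\gamma+H$ with $H$
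traceless, so $(H,\delta\bm n)$ is a pair $U$ at each point $x$. We choose the gauge
\be\label{gauge}
P^\dagger U=0\,,\qquad D_AA^A_a=0\,.
\ee
The first condition is reached by a diffeomorphism $\xi^A$, which shifts $U$ by $P\xi$. The
second is then reached by a diffeomorphism $\xi^a$, which shifts $A^A_a$ by $r^{-2}D^A\xi_a$
and leaves $U$ unchanged. Both steps solve an elliptic equation on $\Sigma$ at fixed $x$,
with no integration in $t$ or $r$, so the gauge may be imposed in the action.

Let $\cD_a=\p_a-\mathcal L_{A_a}$ and $F_{ab}=\p_aA_b-\p_bA_a-[A_a,A_b]$. The Kaluza--Klein
form of the Einstein--Hilbert action, which holds without any symmetry,\ct{Yoon} turns
Eq.~\eqref{action}, up to boundary terms, into
\be\label{KK}\begin{aligned}
16\pi I=\int d^2x\,d^2y\sqrt{-g}\sqrt\gamma\,\Big\{&R^2\hat{\mathcal R}
+2\,\cD_aR\,\cD^aR+\mathcal G+\mathcal E-\tfrac14R^4\sigma_{AB}F^A_{ab}F^{B\,ab}\\
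&-R^2\Big[\tfrac14\sigma^{AC}\sigma^{BD}\cD_a\sigma_{AB}\cD^a\sigma_{CD}
+\eta^2\,\cD_a\bm n\cdot\cD^a\bm n\Big]\Big\}\,.
\end{aligned}\ee
Here $\hat{\mathcal R}$ is the curvature scalar of $g_{ab}$ computed with $\cD_a$ in place of
$\p_a$, and
\be\begin{aligned}
\mathcal G&=\sigma^{AB}\Big[2\,\p_A\ln\sqrt{-g}\;\p_B\ln R
+\tfrac14\big(g^{ab}g^{cd}-g^{ac}g^{bd}\big)\p_Ag_{ab}\,\p_Bg_{cd}\Big]\,,\\
\mathcal E&=2K_\sigma-\eta^2\sigma^{AB}\p_A\bm n\cdot\p_B\bm n\,.
\end{aligned}\ee

We expand Eq.~\eqref{KK} to second order, term by term. In the first two terms, $A^A_a$
occurs only through $A^A_a\p_A$ acting on quantities that are scalars on $\Sigma$ and are
independent of $y$ in the background. At second order these contributions integrate to zero,
since $D_AA^A_a=0$. The terms $\mathcal G$ and $F^2$ start at second order, so in them we may
put $\sigma=\gamma$. The square bracket is the norm \eqref{norm} of $\p_aU-PA_a$, squared and
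contracted with $g^{ab}$, and its cross term vanishes since $P^\dagger U=0$.

There remains $\mathcal E$. In the background it equals $2K-2\eta^2\rho=2$. Because the
background map is conformal and harmonic, the first variation is
\be
\delta\mathcal E=D^AD^BH_{AB}-2\eta^2D^A(\psi\cdot\p_A\bm n)=-2D^A(P^\dagger U)_A=0\,.
\ee
Thus $U$ does not couple to the perturbation of $\sqrt{-g}$, and the second-order part of
$\mathcal E$ is needed only after integration over $\Sigma$. The Gauss--Bonnet theorem and
the Bogomol'nyi identity give exactly
\be
\int_\Sigma\mathcal E=8\pi(1-N\eta^2)-\eta^2\int_\Sigma|\p_1\bm n+i\p_2\bm n|^2\,,
\ee
in a frame orthonormal for $\sigma$. The second-order part of this is $-\|QU\|^2$.

The quadratic action therefore splits as $16\pi I^{(2)}=I_U+I_A+I_g$, with
\begin{align}
I_U&=-\int dt\,dr\,\Big[r^2\langle\p_aU,\p^aU\rangle+\|QU\|^2\Big]\,,\label{IU}\\
I_A&=-\int dt\,dr\int_\Sigma\gamma_{AB}\Big[\tfrac14r^4F^A_{ab}F^{B\,ab}
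+\tfrac12r^2A^A_a\big((\Delta_H-2)A^a\big)^B\Big]\,,\label{IA}\\
I_g&=\Big[\int d^2x\int_\Sigma\sqrt{-g}\,
\big(R^2\mathcal R_g+2\,\p_aR\,\p^aR+2+\mathcal G|_{\sigma=\gamma}\big)\Big]^{(2)}\,,\label{Ig}
\end{align}
where $\mathcal R_g$ is the ordinary curvature scalar of $g_{ab}$, and Eq.~\eqref{PP} was
used in $I_A$. We now show that each of the three is a sum of positive multiples of
\be\label{canon}
\frac12\int dt\,dr_*\Big[(\p_t\Psi)^2-\Psi'^2-V\Psi^2\Big]\,.
\ee

In $I_U$ we expand $U$ in eigenvectors of $Q^\dagger Q$ on $\ker P^\dagger$. The real and
imaginary parts of each coefficient, written as $\Psi/r$, have the action \eqref{canon} with
$V=V_0(\mu)$, where $\mu$ is the eigenvalue. By Eq.~\eqref{index} there are $4N-4$ real
fields with the $s$--wave potential $V_0(0)$, and two real fields with $V_0(\mu_j)$ for each
$j$.

In $I_A$ we use the fact that a divergence-free vector field on a sphere is a sum of the
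fields $\varepsilon^{AB}D_BY_j$, where $-\Delta Y_j=\lambda_jY_j$ and $j\ge1$. These are
eigenvectors of $\Delta_H$ with eigenvalue $\lambda=\lambda_j$. The coefficient $a_a(x)$ of a
normalized one has the Lagrangian
$\frac12r^4(\p_ta_r-\p_ra_t)^2-\frac12(\lambda-2)r^2a_aa^a$. We replace the first term by
$\chi(\p_ta_r-\p_ra_t)-\chi^2/2r^4$, with an auxiliary field $\chi$, and eliminate $a_a$
algebraically. The result is
\be
-\frac{1}{2(\lambda-2)}\Big[r^{-2}\,\p_a\chi\,\p^a\chi+(\lambda-2)\,r^{-4}\chi^2\Big]\,.
\ee
With $\chi=r\Psi$ this is the action \eqref{canon}, with a coefficient that is positive by
Eq.~\eqref{gap}, and with
\be\label{VRW}
V=r\,(1/r)''+(\lambda-2)f/r^2=V_2(\lambda)\,.
\ee

In $I_g$ we put $\delta g_{ab}=p_{ab}Y_j$ and $\delta(R^2)=r^2\varphi Y_j$. Different $j$
decouple, and the horizon geometry enters only through the factor $\lambda=\lambda_j$ that
comes from $\mathcal G$. So each mode has precisely the action of the polar perturbations of
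the vacuum Schwarzschild metric in the Regge--Wheeler gauge,\ct{RWZ} with $l(l+1)$ replaced
by $\lambda$. For $\lambda=0$ nothing propagates, by Birkhoff's theorem. For $l\ge2$ it is
known\ct{Mon} that solving the constraints leaves a positive constant times
$\lambda(\lambda-2)$ times the action \eqref{canon}, for the variable
\be
\Psi=\frac{2r}{\lambda}\Big[\varphi+\frac2\Lambda\big(f^2p_{rr}-rf\,\p_r\varphi\big)\Big]\,,
\qquad \Lambda=\lambda-2+\frac{3r_H}{r}\,,
\ee
with the Zerilli potential $V_Z$. This potential is related to $V_2$ by\ct{Chandra}
\be\label{susy}
V_Z=W^2+W'-c^2\,,\quad V_2=W^2-W'-c^2\,,\quad
W=c+\frac{3r_Hf}{r^2\Lambda}\,,\quad c=\frac{\lambda(\lambda-2)}{6r_H}\,.
\ee
The reduction consists of identities that are rational in $\lambda$, and its only
$\lambda$--dependent denominators are $\lambda$, $\lambda-2$ and $\Lambda$. Since they hold
for infinitely many values of $\lambda$, they hold for all $\lambda>2$, and in particular for
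all $\lambda_j$ with $j\ge1$. Because $W$ tends to the same constant at both ends, $V_Z$ and
$V_2$ have the same spectrum and the same transmission probability.

Next we come to the flux. The reduction has produced independent free fields of positive
norm. None has a bound state: $V_0$ is positive, and by Eq.~\eqref{VRW} $V_2$ exceeds a
potential with the nodeless zero-energy solution $1/r$. All the potentials contain the factor
$f$, so near the horizon every field is massless and the RW argument applies to it as in
Refs.~\cite{RW,PW}. Integration of the anomalous conservation law gives the covariant flux of
its outgoing modes in that region as
\be
\Phi+\frac1{192\pi}\big[2f\,\p_r^2f-(\p_rf)^2\big]\,.
\ee
Regularity requires this to vanish at $r_H$, which fixes $\Phi=\kappa^2/48\pi$. This flux has
the Planck distribution at temperature $T$,\ct{IMU,Hawking} and at frequency $\omega$ the
fraction $\Gamma_s$ of it reaches infinity.\ct{Hawking,Page} Each field thus contributes the
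amount \eqref{Phis}. The part $I_U$ supplies the first and last terms of Eq.~\eqref{main},
and $I_A$ and $I_g$ each supply half of the middle term. This proves Eq.~\eqref{main} and the
lower bound in Eq.~\eqref{bounds}.

For the upper bound we need estimates on the two spectra that do not depend on $N$, $\eta$ or
the map. Lin, Wang and Xu\ct{LWX} proved that on a sphere with $K\ge1$ every $\lambda_j$ is
at least the corresponding eigenvalue of the unit sphere. We recall the argument, which is
short in our notation. Let $\mathcal N_m(E)$ count the eigenvalues of $-D_-D_+$ on $\sT^m$
that are less than $E$. The kernel has dimension $2m+1$. The other eigenvalues are those of
$-D_+D_-=-D_-D_++2(m+1)K$ on $\sT^{m+1}$. By the min--max principle,
$\mathcal N_m(E)\le2m+1+\mathcal N_{m+1}(E-2m-2)$. Iterating this $l$ times gives
$\mathcal N_0(l(l+1))\le l^2$, which is the assertion. In particular,
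\be\label{sumlambda}
\sum_{j\ge4}\lambda_j^{-2}\le\sum_{l\ge2}\frac{2l+1}{l^2(l+1)^2}=\frac14\,.
\ee
By Kato's inequality,\ct{HSU} the heat trace of $-D^AD_A$ on a Hermitian line bundle is at
most that of $-\Delta$, whatever the curvature of the bundle. Since $\rho\ge0$, it follows
that $\sum_{j\ge1}e^{-\tau\mu_j}\le\sum_{j\ge0}e^{-\tau(1+\lambda_j)}$. We multiply by $\tau$
and integrate over $\tau>0$ to get
\be\label{summu}
\sum_{j\ge1}\mu_j^{-2}\le\sum_{j\ge0}(1+\lambda_j)^{-2}\le1+\frac39+\frac14=\frac{19}{12}\,.
\ee

We also need an upper bound on the greybody factors. Set $r_H=1$ and $z=1/r$, and suppose
that either $s=0$ and $\lambda\ge2$, or $s=2$ and $\lambda\ge6$. Then
$V=V_s=z^2(1-z)[\lambda+(1-s^2)z]$ is positive and strictly log-concave for $0<z<1$, so its
only critical point is its maximum. For $0<\omega^2<\max V$ there are two simple turning
points $r_*=p$ and $r_*=q$, with $p<q$. We claim that
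\be\label{barrier}
\Gamma_s\le\frac{4\omega^2}{J^2}\,,\qquad J=\int_p^q(V-\omega^2)\,dr_*\,.
\ee
Let $\phi$ be the real solution of Eq.~\eqref{V} with $\phi(p)=1$ and $\phi'(p)=0$, and let
$C_\pm$ be its amplitudes of oscillation at $r_*\to\pm\infty$. We use the classical
identities of Sonin type
\be
\Big[\phi^2+\frac{\phi'^2}{\omega^2-V}\Big]'=\frac{V'\phi'^2}{(\omega^2-V)^2}\,,\qquad
\big[\phi'^2+(\omega^2-V)\phi^2\big]'=-V'\phi^2\,.
\ee
To the left of $p$, the first bracket increases from $C_-^2$ to $1$, so $C_-\le1$. Between
the turning points $\phi$ is convex and at least $1$, so $\phi'(q)\ge J$. To the right of
$q$, the second bracket increases from $\phi'(q)^2$ to $\omega^2C_+^2$, so $C_+\ge J/\omega$.
On the other hand, the solution equal to $e^{-i\omega r_*}$ at the horizon behaves at
infinity as $\alpha e^{-i\omega r_*}+\beta e^{i\omega r_*}$, with
$|\beta|<|\alpha|=\Gamma_s^{-1/2}$. Since $\phi$ is the real part of a multiple of it,
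$C_+\le2\Gamma_s^{-1/2}C_-$. This proves the claim.

The integral of $V-\omega^2$ over any interval is a lower bound for $J$, and if it is
positive then $\omega^2<\max V$. We take the interval $0.3\le z\le0.9$, whose length in $r_*$
is $20/9+\ln21<5.3$. Since $V\,dr_*=-[\lambda+(1-s^2)z]\,dz$, we obtain
\be
J\ge0.6\,\lambda+0.36\,(1-s^2)-5.3\,\omega^2\,.
\ee
For $\omega\le\sqrt\lambda/5$ this gives $J\ge0.388\,\lambda$ when $s=0$, and
$J\ge0.208\,\lambda$ when $s=2$. Replacing $\Gamma_s$ by $4\omega^2$ in Eq.~\eqref{Phis}
yields exactly $\Phi/10$. Hence these frequencies contribute less than $0.67\,\Phi/\lambda^2$
to $\Phi_0$, and less than $2.32\,\Phi/\lambda^2$ to $\Phi_2$.

For the higher frequencies we use $\Gamma_s\le1$. With $b=4\pi\sqrt\lambda/5>3.55$, they
contribute at most
\be
\frac{6\Phi}{\pi^2}\int_b^\infty\frac{w\,dw}{e^w-1}
\le\frac{6\Phi}{\pi^2}\,\frac{(1+b)e^{-b}}{1-e^{-3.55}}
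\le\frac{6\Phi}{\pi^2}\,\frac{(4/e)^4+(5/e)^5}{(1-e^{-3.55})\,b^4}
<\frac{0.41\,\Phi}{\lambda^2}\,.
\ee
Altogether,
\be\label{decay}
\Phi_0(\lambda)<\frac{1.1\,\Phi}{\lambda^2}\quad(\lambda\ge2)\,,\qquad
\Phi_2(\lambda)<\frac{2.8\,\Phi}{\lambda^2}\quad(\lambda\ge6)\,.
\ee
In Eq.~\eqref{main} we bound $\Phi_2(\lambda_j)$ by $\Phi$ for $j=1,2,3$. To all other terms
of the two sums we apply Eq.~\eqref{decay}, which is allowed because $\lambda_4\ge6$ and
$\mu_1\ge2$. With Eqs.~\eqref{sumlambda} and \eqref{summu} we arrive at
\be
\tot-(4N-4)\Phi_*<\Big(6+\frac{2\times2.8}{4}+\frac{2\times1.1\times19}{12}\Big)\Phi
<11\,\Phi\,.
\ee
This completes the proof of Eq.~\eqref{bounds}. We have not tried to optimize the constant.

The six channels with $j=1,2,3$ are responsible for Eq.~\eqref{weak}. Hersch's
inequality\ct{Hersch} states that
$\lambda_1^{-1}+\lambda_2^{-1}+\lambda_3^{-1}\ge3\,{\rm Area}(\Sigma)/8\pi$ for any metric on
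the sphere. Here the right side is $\frac32(1-N\eta^2)$, and $\lambda_1,\lambda_2>2$. For
$N\eta^2<1/3$ it follows that
\be
2<\lambda_1\le\lambda_2\le\lambda_3<\frac{2}{1-3N\eta^2}\,.
\ee
At $\lambda=2$ the graviton potential is the Darboux partner of the scalar $s$--wave
potential:
\be
V_2(2)=W_0^2-W_0'\,,\qquad V_0(0)=W_0^2+W_0'\,,\qquad W_0=f/r\,.
\ee
Since $W_0$ vanishes at both ends, $\Phi_2(2)=\Phi_*$. Moreover, $V_2$ depends continuously
on $\lambda$ in $L^1(dr_*)$. Hence $\Gamma_2$ is continuous in $\lambda$ at each $\omega>0$,
and so is $\Phi_2$, by dominated convergence. Equation \eqref{weak} now follows from
Eq.~\eqref{main}, if $\epsilon(\delta)$ is defined as the maximum of
$6|\Phi_2(\lambda)-\Phi_2(2)|/\Phi$ over $2\le\lambda\le2/(1-3\delta)$.

The number $4N+2$ provides a check on the reduction. If gravity is switched off, the angular
operator of the Goldstone field is $-D_-D_+$ on $\sL$, which has $2N+1$ complex zero modes.
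Three of these are M\"obius transformations of $\Sigma$, among them Goldhaber's deformation
of the hedgehog.\ct{Gold} With gravity they are absorbed by the metric and become the six
lowest channels of $I_A$ and $I_g$. The other $2N-2$ remain exact zero modes at any coupling.

Finally, we apply these results to the spherically symmetric black hole of Ref.~\cite{PW}.
Here $\sL\cong\sT$, and the eigenfunctions of $\cM$ are the harmonics of spin weight two, for
which $-D^AD_A=[l(l+1)-4]/(1-\eta^2)$ with $l\ge2$. Equation \eqref{main} becomes
\be\label{N1}
\tot=2\sum_{l\ge1}(2l+1)\,\Phi_2\Big(\frac{l(l+1)}{1-\eta^2}\Big)
+2\sum_{l\ge2}(2l+1)\,\Phi_0\Big(\frac{l(l+1)}{1-\eta^2}-2\Big)\,.
\ee
Unlike in vacuum, the first sum begins with the dipole. As $\eta^2\to1$,
Eq.~\eqref{decay} gives $\tot/\Phi=O\big((1-\eta^2)^2\big)$, so the lower bound in
Eq.~\eqref{bounds} is sharp for $N=1$. As $\eta\to0$, the same estimate lets us take the
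limit term by term:
\be\label{limit}
\tot\to6\,\Phi_*+\Phi_{\rm gr}+2\sum_{l\ge2}(2l+1)\,\Phi_0\big(l(l+1)-2\big)\,,
\ee
where $\Phi_{\rm gr}$ is the graviton flux of a Schwarzschild black hole.

A black hole of the same temperature in the same theory, but without a monopole, emits
$2\Phi_{\rm sc}+\Phi_{\rm gr}$, where $\Phi_{\rm sc}$ is the total flux of one massless
scalar. The published numerical values are $\Phi_*\approx0.162\,\Phi$ and
$\Phi_{\rm sc}\approx0.179\,\Phi$,\ct{Bal} and $\Phi_{\rm gr}\approx0.01\,\Phi$.\ct{Page}
Dropping the positive sum in Eq.~\eqref{limit}, we find
\be\label{ratio}
\lim_{\eta\to0}\frac{\tot}{2\Phi_{\rm sc}+\Phi_{\rm gr}}
>\frac{6\Phi_*+\Phi_{\rm gr}}{2\Phi_{\rm sc}+\Phi_{\rm gr}}\approx2.67\,.
\ee
This evaluation is the only step that relies on numerical data. By contrast, the test scalar
of Ref.~\cite{PW} has the flux $\sum_{l\ge0}(2l+1)\Phi_0\big(l(l+1)/(1-\eta^2)\big)$, which
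simply tends to $\Phi_{\rm sc}$.

In summary, the flux that a black hole with a global monopole sends to infinity in its own
massless fields is given by Eq.~\eqref{main}. The anomaly determines what each channel
carries away from the horizon, and the index \eqref{index} determines how many channels
escape as $s$--waves. The total is $4N\Phi_*$ plus a remainder that is bounded, in units of
$\Phi$, uniformly in the charge, the deficit angle and the shape of the monopole. Even a
single monopole with negligible gravitational field more than doubles the emission. These
results concern the linearized fields of the sigma model \eqref{action}, and so apply when
$T$ is far below the symmetry breaking scale and the horizon is much larger than the core.
Corrections from a finite Higgs mass, which can destabilize monopoles with
$N\ge2$,\ct{GE} are not included.

\begin{center}\rule{8cm}{0.1mm}\end{center}
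\renewcommand\refname{}
\vspace{-14mm}
\end{document}
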